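\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Lift}{Lift}
\newcommand{\Bclass}{\mathfrak B}
\newcommand{\concat}{\mathbin{{}^\frown}}

\title[A short proof for Erd\H{o}s Problem 593]
{A Short Proof for Erd\H{o}s Problem 593:\\
Obligatory Triple Systems and Maximal Linear Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's classification of the finite triple systems
contained in all triple systems of uncountable chromatic number. It uses
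only the Erd\H{o}s--Hajnal theorems on graphs and the Erd\H{o}s--Rado
theorem. For the positive half we pass to a maximal linear subsystem, which
reduces Reiher's theorem on bipartite expansions to the graph case in a few
lines. For the negative half we keep Li's lift and need a single lemma
about its cycles.

We also replace Li's recursive construction of linear triple systems of
chromatic number exactly $\mu^+$ by an explicit system of triangles with
$(2^\mu)^+$ vertices. Li's spectrum dichotomy and answers to Erd\H{o}s
Problem~\#1177 follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the answer to Erd\H{o}s Problem~\#593
\cite{Bloom}, found by Li \cite{Li}. Call a finite triple system
\emph{obligatory} if every triple system of uncountable chromatic number
contains a copy of it. The problem is to describe the obligatory systems.

The \emph{expansion} $J^+$ of a graph $J$ arises by enlarging each edge to
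a triple with a new vertex of its own. Write $\Bclass$ for the class of
systems that can be assembled from expansions of finite bipartite graphs,
edgeless graphs included, by finitely many disjoint unions and one-point
amalgamations.

\begin{theorem}[Classification; {\cite[Theorem~1.1]{Li}}]\label{thm:main}
The following conditions on a finite triple system $F$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is obligatory.
\item $F$ belongs to $\Bclass$.
\item $F$ is linear, each edge of $F$ is an end of some bridge of the Levi
graph of $F$, and $F$ has no Berge cycle of odd length.
\end{enumerate}
\end{theorem}

Li deletes the isolated vertices of $F$ before stating~(iii). This does
not affect the condition, and we never need to do it.

The second theorem of \cite{Li} also has a short proof, which gives the
bound $(2^\mu)^+$ in place of $2^{2^\mu}$.

\begin{theorem}[Exact linear systems]\label{thm:linear}
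Every uncountable cardinal $\kappa$ is the chromatic number of some linear
triple system $L_\kappa$. For $\kappa=\mu^+$ there is one with
$(2^\mu)^+$ vertices.
\end{theorem}

We recover Li's two applications.

\begin{corollary}[Spectrum dichotomy]\label{cor:spectrum}
Let $F$ be a finite triple system and $\kappa$ an uncountable cardinal.
An $F$-free triple system of chromatic number $\kappa$ exists if and only
if $F\notin\Bclass$.
\end{corollary}

\begin{corollary}[Erd\H{o}s Problem~\#1177]\label{cor:1177}
Let $\mathcal A(F,\kappa)$ be the class of $F$-free triple systems of
chromatic number $\kappa$, where $F$ is finite.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\mathcal A(F,\aleph_1)$ has a member, it has one with at most
$(2^{\aleph_0})^+\le 2^{2^{\aleph_0}}$ vertices.
\item For some $F$ and $F'$, the classes $\mathcal A(F,\aleph_1)$ and
$\mathcal A(F',\aleph_1)$ are nonempty and disjoint.
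\item Whether $\mathcal A(F,\kappa)$ is empty does not depend on the
uncountable cardinal $\kappa$.
\end{enumerate}
\end{corollary}

\subsection{Logical dependence and organization}

Part~I proves Theorem~\ref{thm:main} through the implications
(i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i). Part~II proves
the remaining statements and is not needed for the classification. We
assume no result from \cite{Li}, \cite{Reiher} or \cite{Komjath}. The
table compares each step with its counterpart in \cite{Li}.

\begin{center}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.14\textwidth}
>{\raggedright\arraybackslash}p{.36\textwidth}
>{\raggedright\arraybackslash}p{.43\textwidth}@{}}
\toprule
Step & Argument here & What it replaces \\
\midrule
(i)$\Rightarrow$(iii) & one lemma on cycles in the lift &
cycle collapse, graph derivatives, cycle--selector correspondence,
bridge-trace theorem \\[2pt]
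(iii)$\Rightarrow$(ii) & induction, cutting at one bridge &
expansion pieces, quotient forest, running intersection \\[2pt]
(ii)$\Rightarrow$(i) & a maximal linear subsystem; two applications of
the graph theorem & Reiher's theorem as an input; degeneracy and
compactness \\[2pt]
Theorem~\ref{thm:linear} & triangles and pressing down &
labelled Specker graphs, reservoir recursion \\
\bottomrule
\end{tabular}
\end{center}

\subsection{Relation to previous work}

Erd\H{o}s and Hajnal \cite{EH} showed that the obligatory graphs are the
bipartite ones. That obligatory triple systems are linear is due to
Erd\H{o}s, Hajnal and Rothschild \cite{EHR}. Komj\'ath \cite{Komjath}
proved closure under disjoint unions and one-point amalgamations, thereby
reducing the problem to $2$-connected systems. The induction in
Proposition~\ref{prop:decomposition} is in the spirit of that reduction.

Reiher \cite{Reiher} proved that expansions of $K_{n,n}$ are obligatory in
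every uniformity. His argument combines delta systems, a counterexample of
least cardinality, a chain of elementary submodels, and induction on the
uniformity starting from graphs. Our main new step avoids all of these:
if $H$ is uncountably chromatic, then so is the graph of pairs covered by
a maximal linear subsystem of $H$. Looking for expansions over complete
bipartite graphs of covered pairs is a familiar method in finite Tur\'an
theory; see \cite{MV}.

The closest earlier work is \cite{Li}, and we take three things from it.
The lift and the computation of its chromatic number in
Section~\ref{sec:lift} are Li's. Lemma~\ref{lem:cycles} is a form of Li's
cycle-collapse lemma. Our proof, like Li's, starts from a shortest
sequence and uses linearity to exclude a repeated base, and we read
condition~(iii) directly from the result. Finally,
Lemma~\ref{lem:closure} uses the auxiliary graph from Li's proof of
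Komj\'ath's theorem, but colours it more quickly. Li's results come with a
Lean formalization; the proofs below have not been machine-checked.

In Part~II we thin out the classical linear system of triangles and adapt
the standard pressing-down proof of the Erd\H{o}s--Rado theorem.

\part{Obligatory triple systems}

\section{Preliminaries}

\subsection{Conventions}

We work in ZFC. A \emph{triple system} $H$ consists of a vertex set $V(H)$
and a set of three-element subsets of it, called edges. Subsystems and
copies need not be induced, and $H[W]$ denotes the subsystem induced on
$W$. A vertex colouring is \emph{proper} if no edge is monochromatic, and
$\chi(H)$ is the least number of colours in a proper colouring. Using
disjoint sets of colours on different parts shows the following.
\begin{itemize}
\item[$(*)$] If $\chi(H)>\aleph_0$ and $V(H)$ is split into countably many
parts, then $\chi(H[W])>\aleph_0$ for some part $W$.
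\end{itemize}

A \emph{one-point amalgamation} of two systems is a union of copies of
them that have exactly one common vertex. A system is \emph{linear} if no
pair of vertices lies in two edges. The \emph{Levi graph} $I(F)$ is the
bipartite incidence graph between the vertices and the edges of $F$. A
\emph{bridge} of $I(F)$ is an incidence that lies on no cycle. A cycle
$v_0e_0v_1e_1\cdots v_{m-1}e_{m-1}v_0$ of $I(F)$ is a \emph{Berge cycle of
length $m$}; its indices are read modulo $m$. If $F$ is linear, then
$m\ge3$.

\subsection{External theorems}

Part~I uses three classical theorems, all about graphs.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item A graph of uncountable chromatic number contains the complete
bipartite graph $K_{n,\aleph_0}$ for every finite $n$
\cite[Corollary~5.6]{EH}.
\item For every uncountable cardinal $\kappa$ and finite $m$, some graph
$A$ with $|V(A)|=\chi(A)=\kappa$ has no odd cycle of length at most $m$
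\cite[Theorem~7.4]{EH}.
\item Every colouring of the edges of the complete graph on
$(2^{\aleph_0})^+$ vertices with countably many colours has a
monochromatic triangle \cite{ER}.
\end{enumerate}
Part~II uses two more results, the second only for
Corollary~\ref{cor:1177}(2).
\begin{enumerate}[label=\textup{(E\arabic*)},start=4]
\item Let $\kappa<\lambda$ be infinite regular cardinals and
$S=\{\delta<\lambda:\cf(\delta)=\kappa\}$. A map $b:S\to\lambda$ with
$b(\delta)<\delta$ for all $\delta$ is constant on a set of size
$\lambda$. This is Fodor's lemma \cite{Fodor} for the stationary set $S$.
\item Every linear triple system of uncountable chromatic number contains
$C_7^+$ \cite{HK}.
\end{enumerate}

\subsection{The nonlinear obstruction}

For a cardinal $\lambda$, let $\Delta(\lambda)$ be the triple system whose
vertices are the two-element subsets of $\lambda$ and whose edges are the
triangles $\{\alpha\beta,\alpha\gamma,\beta\gamma\}$ with
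$\alpha<\beta<\gamma<\lambda$. Two sides determine a triangle, so
$\Delta(\lambda)$ is linear.

\begin{lemma}[Erd\H{o}s--Hajnal--Rothschild]\label{lem:EHR}
Obligatory triple systems are linear.
\end{lemma}

\begin{proof}
By (E3), the linear system $\Delta((2^{\aleph_0})^+)$ is uncountably
chromatic, so it contains them all.
\end{proof}

\section{Li's lift}\label{sec:lift}

Let $A$ be a graph whose chromatic number $\kappa$ is uncountable. A
\emph{word} is a sequence of edges of $A$ of ordinal length less than
$\kappa$. We write $s\subseteq t$ if $s$ is an initial segment of $t$,
possibly equal to $t$, and $s\concat xy$ for $s$ followed by the single
letter $xy\in E(A)$.

\begin{definition}
The vertices of $\Lift(A)$ are the pairs $(s,x)$ with $s$ a word and
$x\in V(A)$. Its edges are the triples
\[
 \{(s,x),(s,y),(t,z)\}
 \qquad\text{with } xy\in E(A),\quad s\concat xy\subseteq t,\quad z\in V(A).
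\]
Such an edge has \emph{source} $s$, \emph{base} $\{(s,x),(s,y)\}$ and
\emph{apex} $(t,z)$.
\end{definition}

The source of an edge is an initial segment of the word of each of its
vertices. The source and the apex together determine the base, since $xy$
is the letter of $t$ that follows $s$.

\begin{lemma}[Li]\label{lem:lift}
$\chi(\Lift(A))=\kappa$.
\end{lemma}

\begin{proof}
A proper colouring of $A$, applied to second coordinates, gives every base
two colours. Hence $\chi(\Lift(A))\le\kappa$.

Let $c$ colour $\Lift(A)$ with fewer than $\kappa$ colours. Choose edges
$a_\alpha$ of $A$ for $\alpha<\kappa$ by recursion. Given the word
$s_\alpha=\langle a_\xi:\xi<\alpha\rangle$, the colouring
$x\mapsto c(s_\alpha,x)$ of $A$ is improper, so let $a_\alpha$ be an edge
on which it is constant. Two stages $\alpha<\beta$ give the same constant.
For $z\in a_\beta$, the edge with base $\{s_\alpha\}\times a_\alpha$ and
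apex $(s_\beta,z)$ is then monochromatic.
\end{proof}

\section{Cycles in linear subsystems of the lift}

\begin{lemma}[Cycles run through bases]\label{lem:cycles}
Let $v_0e_0\cdots v_{m-1}e_{m-1}v_0$ be a Berge cycle in a linear
subsystem of $\Lift(A)$. Then $\{v_i,v_{i+1}\}$ is the base of $e_i$ for
every $i$.
\end{lemma}

\begin{proof}
Call $e_i$ \emph{lowest} if no edge of the cycle has a shorter source.
Let $e_i$ be lowest, with base $\{(s,x),(s,y)\}$, and put
\[
 K=\{(t,z):s\concat xy\subseteq t,\ z\in V(A)\}.
\]
The only vertex of $e_i$ in $K$ is its apex.

Suppose that another edge $e_j$ of the cycle has a vertex $(t,z)\in K$.
Its source $s'$ is an initial segment of $t$ and is at least as long as
$s$. If $s'=s$, then $(t,z)$ is the apex of $e_j$, so $e_j$ has the same
base as $e_i$, contrary to linearity. Therefore
$s\concat xy\subseteq s'$, and $e_j\subseteq K$.

Walking from $v_{i+1}$ to $v_i$ along the other edges of the cycle, we
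thus neither enter nor leave $K$. These two vertices of $e_i$ cannot both
lie in $K$. So neither does, and they form the base of $e_i$.

In particular $v_{i+1}$ has word $s$. The source of $e_{i+1}$ is an
initial segment of this word, so $e_{i+1}$ is lowest too. Repeating the
argument around the cycle proves the lemma.
\end{proof}

\begin{corollary}\label{cor:necessary}
Let $F$ be a finite linear subsystem of $\Lift(A)$, where $A$ has no odd
cycle of length at most $|V(F)|$. Then $F$ satisfies
condition~\textup{(iii)} of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cycles}, no cycle of $I(F)$ uses the incidence between
an edge and its apex, so that incidence is a bridge. The lemma also shows
that the vertices $v_0,\dots,v_{m-1}$ of a Berge cycle share one word, and
that their second coordinates form a cycle of length $m$ in $A$. Since
$m\le|V(F)|$, the length $m$ is even.
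\end{proof}

\section{The classification and Erd\H{o}s Problem~\#593}

\begin{proposition}[Finite decomposition]\label{prop:decomposition}
A finite triple system $F$ satisfying condition~\textup{(iii)} belongs to
$\Bclass$.
\end{proposition}

\begin{proof}
Condition (iii) passes to subsystems, and we use induction on $|V(F)|$.
For each edge $e$, choose $p(e)\in e$ whose incidence with $e$ is a bridge.

Suppose that some $p(e)$ lies in a second edge $f$. Delete the bridge
between $e$ and $p(e)$ from $I(F)$. Let $F_0$ consist of the vertices and
edges in the component of $p(e)$, and let $F_1$ consist of all the others
together with $p(e)$. Then $F$ is the amalgamation of the subsystems $F_0$
and $F_1$ at $p(e)$. As $f$ lies in $F_0$ and $e$ in $F_1$, both have
fewer vertices than $F$, and induction applies.

Otherwise each $p(e)$ lies in $e$ alone. The pairs $e\setminus\{p(e)\}$
are distinct by linearity, and they form a graph $J$ on the unchosen
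vertices with $F=J^+$. A cycle of $J$ gives a Berge cycle of the same
length in $F$, so $J$ is bipartite.
\end{proof}

It remains to show that the members of $\Bclass$ are obligatory. We begin
with the generators.

\begin{theorem}[Reiher]\label{thm:expansion}
If $J$ is a finite bipartite graph, then $J^+$ is obligatory.
\end{theorem}

\begin{proof}
It suffices to treat $J=K_{n,n}$. Let $\chi(H)>\aleph_0$. By Zorn's lemma
there is a maximal linear set $L$ of edges of $H$. Let $G$ be the graph on
$V(H)$ formed by the pairs contained in members of $L$. Every edge of $H$
contains an edge of $G$, since otherwise it could be added to $L$. A
proper colouring of $G$ is therefore proper for $H$, and so
\[
 \chi(G)\ge\chi(H)>\aleph_0 .
\]

By (E1), $G$ contains a complete bipartite graph with sides $X$ and $Y$,
where $|X|=n$ and $Y$ is infinite. For $x\in X$ and $y\in Y$, let
$\{x,y,z(x,y)\}$ be the member of $L$ containing $x$ and $y$. Since $L$ is
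linear, $z$ is injective in each variable when the other is fixed. Hence
each of the sets
\[
 Z_y=\{y\}\cup\{z(x,y):x\in X\}\qquad(y\in Y)
\]
has exactly $n+1$ elements, and each vertex lies in $Z_y$ for at most
$n+1$ values of $y$. A finite set thus meets $Z_y$ for only finitely many
$y$. So we can choose $y_1,\dots,y_n\in Y$ in turn such that
$X,Z_{y_1},\dots,Z_{y_n}$ are pairwise disjoint. The triples
$\{x,y_j,z(x,y_j)\}$ with $x\in X$ and $1\le j\le n$ form a copy of
$K_{n,n}^+$.
\end{proof}

\begin{lemma}[Komj\'ath]\label{lem:closure}
If $F_0$ and $F_1$ are obligatory, then so are their disjoint union and
their one-point amalgamations.
\end{lemma}

\begin{proof}
Let $\chi(H)>\aleph_0$. By $(*)$, deleting the vertices of a copy of $F_0$
leaves an uncountably chromatic system, which contains $F_1$. This gives
the disjoint union.

Now let $F_0$ and $F_1$ share just the vertex $r$. Let $R$ be the set of
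vertices $v$ of $H$ that play the role of $r$ in some copy of $F_0$, and
for each $v\in R$ fix the vertex set $U_v$ of one such copy. There is no
copy of $F_0$ outside $R$, so $\chi(H[R])>\aleph_0$ by $(*)$.

Draw an arrow from each $v\in R$ to every other vertex of $U_v\cap R$, and
let $D$ be the underlying graph on $R$. Each vertex sends fewer than
$d=|V(F_0)|$ arrows. Hence $D$ contains no $K_{d,\aleph_0}$: some vertex
on the infinite side would receive no arrow from the finite side, and
would have to send $d$ arrows. By (E1), $D$ is countably chromatic. By
$(*)$, some set $W\subseteq R$ independent in $D$ has
$\chi(H[W])>\aleph_0$. Take a copy of $F_1$ in $H[W]$, with $v$ in the
role of $r$. Since $U_v\cap W=\{v\}$, this copy and the copy of $F_0$ on
$U_v$ form the amalgamation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be obligatory. It is linear by Lemma~\ref{lem:EHR}. Use (E2) to
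choose an uncountably chromatic graph $A$ with no odd cycle of length at
most $|V(F)|$. By Lemma~\ref{lem:lift}, $\Lift(A)$ contains a copy of $F$,
so Corollary~\ref{cor:necessary} gives~(iii).
Proposition~\ref{prop:decomposition} shows that (iii) implies (ii).
Theorem~\ref{thm:expansion} and Lemma~\ref{lem:closure} show that (ii)
implies~(i).
\end{proof}

\part{Exact chromatic numbers}

\section{Exact linear systems}

We fix a colouring of $\Delta(\lambda)$ with $\kappa$ colours and delete
the edges that it makes monochromatic. For a suitable colouring, what
remains still needs $\kappa$ colours.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
First let $\kappa=\mu^+$ with $\mu$ infinite. Put
\[
 \lambda=(2^\mu)^+,\qquad S=\{\delta<\lambda:\cf(\delta)=\kappa\}.
\]
For each $\delta\in S$, use a cofinal sequence of length $\kappa$ to cut
$\delta$ into $\kappa$ intervals, each bounded in $\delta$, and call them
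the \emph{blocks} of $\delta$. For $\xi<\delta\in S$, let
$h(\xi\delta)<\kappa$ be the index of the block of $\delta$ containing
$\xi$. Put $h=0$ on all other pairs. Obtain $L_\kappa$ from
$\Delta(\lambda)$ by deleting the triangles on which $h$ is constant. This
system is linear, has $\lambda$ vertices, and is properly coloured by $h$.

It remains to show that no colouring $c$ of the pairs of $\lambda$ with
$\mu$ colours is proper for $L_\kappa$. For $\delta\in S$, define a
partial function $f_\delta$ from $\mu$ to $\delta$ by
\[
 f_\delta(i)=\min\{\xi<\delta:c(\xi\delta)=i\}
\]
whenever this set is nonempty. At most $\mu$ blocks of $\delta$ meet the
range of $f_\delta$. Since $\cf(\delta)>\mu$, they all lie below some
ordinal $b(\delta)<\delta$. By (E4), $b$ takes one value $\beta$ on a set
of size $\lambda$. There are at most $(2^\mu)^\mu=2^\mu<\lambda$ partial
functions from $\mu$ to $\beta$, so this set contains ordinals
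$\gamma<\delta$ with $f_\gamma=f_\delta$.

Put $i=c(\gamma\delta)$. Then $\xi=f_\delta(i)=f_\gamma(i)$ is defined, and
\[
 \xi<\beta<\gamma<\delta,\qquad
 c(\xi\gamma)=c(\xi\delta)=c(\gamma\delta)=i .
\]
The block of $\delta$ containing $\xi$ lies below $\beta$ and so misses
$\gamma$. Thus $h(\xi\delta)\ne h(\gamma\delta)$, and the triangle on
$\xi,\gamma,\delta$ is an edge of $L_\kappa$ on which $c$ is constant.
Hence $\chi(L_\kappa)=\kappa$.

If $\kappa$ is an uncountable limit cardinal, let $L_\kappa$ be the
disjoint union of the systems $L_{\mu^+}$ over all infinite cardinals
$\mu<\kappa$. It is linear, with chromatic number
$\sup_{\mu<\kappa}\mu^+=\kappa$.
\end{proof}

\section{Spectra and Erd\H{o}s Problem~\#1177}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
By Theorem~\ref{thm:main}, members of $\Bclass$ are obligatory, and any
$F\notin\Bclass$ fails~(iii). If such an $F$ is not linear, then
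$L_\kappa$ is $F$-free. If it is linear, take $A$ from (E2) with
$m=|V(F)|$. Then $\Lift(A)$ has chromatic number $\kappa$ by
Lemma~\ref{lem:lift} and is $F$-free by Corollary~\ref{cor:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1177}]
For (1), count the vertices of the two systems just used when
$\kappa=\aleph_1$. The system $L_{\aleph_1}$ has $(2^{\aleph_0})^+$
vertices, and the lift has at most
$\aleph_1\cdot\aleph_1^{\aleph_0}=2^{\aleph_0}$.

For (2), let $F$ consist of two triples with a common pair, and let
$F'=C_7^+$. Both fail~(iii), so both classes are nonempty by
Corollary~\ref{cor:spectrum}. Every member of $\mathcal A(F,\aleph_1)$ is
linear, and so contains $F'$ by (E5).

Statement (3) is immediate from Corollary~\ref{cor:spectrum}.
\end{proof}

\section{Concluding perspective}

Once linearity is known, each half of Theorem~\ref{thm:main} reduces to
the corresponding half of the Erd\H{o}s--Hajnal theorem for graphs. A
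maximal linear subsystem turns an uncountably chromatic triple system into
an uncountably chromatic graph, whose complete bipartite subgraphs yield
expansions. Li's lift turns such a graph into such a triple system, in
which the cycles of linear subsystems come from cycles of the graph.

\begin{thebibliography}{99}

\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problems}, Problems \#593 and \#1177,
\url{https://www.erdosproblems.com}.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal,
\emph{On chromatic number of graphs and set-systems},
Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{EHR}
P.~Erd\H{o}s, A.~Hajnal, and B.~L. Rothschild,
\emph{On chromatic number of graphs and set-systems},
in \emph{Cambridge Summer School in Mathematical Logic},
Lecture Notes in Math. 337, Springer, 1973, 531--538.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado,
\emph{A partition calculus in set theory},
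Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{Fodor}
G.~Fodor,
\emph{Eine Bemerkung zur Theorie der regressiven Funktionen},
Acta Sci. Math. (Szeged) \textbf{17} (1956), 139--142.

\bibitem{HK}
A.~Hajnal and P.~Komj\'ath,
\emph{Obligatory subsystems of triple systems},
Acta Math. Hungar. \textbf{119} (2008), 1--13.

\bibitem{Komjath}
P.~Komj\'ath,
\emph{Some remarks on obligatory subsystems of uncountably chromatic
triple systems}, Combinatorica \textbf{21} (2001), 233--238.

\bibitem{Li}
E.~Li,
\emph{A resolution of Erd\H{o}s Problems 593 and 1177: obligatory triple
systems and exact spectra}, preprint, 2026, arXiv:2606.24882.

\bibitem{MV}
D.~Mubayi and J.~Verstra\"ete,
\emph{A survey of Tur\'an problems for expansions},
in \emph{Recent Trends in Combinatorics}, Springer, 2016;
arXiv:1505.08078.

\bibitem{Reiher}
C.~Reiher, \emph{Obligatory hypergraphs},
Proc. Amer. Math. Soc., doi:10.1090/proc/17021; arXiv:2403.11223.

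\end{thebibliography}
\end{document}
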